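# Stack-sorting preimages of permutations avoiding a decreasing pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ be West's stack-sorting map. Defant proved that the growth rate of the class $s^{-1}(\mathrm{Av}(321))=\mathrm{Av}(34251,35241,45231)$ lies between $8.4199$ and $11.6569$. We prove that it equals $6+2\sqrt5$. More precisely, the counting sequence is asymptotic to $K(6+2\sqrt5)^n n^{-\alpha}$ for an explicit irrational $\alpha\approx3.8318$, so its generating function is not D-finite. For every decreasing pattern we obtain an exact recurrence, the exact growth rate, and an asymptotic formula of the same form.

## 1. Introduction

West's stack-sorting map $s$ fixes the empty permutation and satisfies $s(LmR)=s(L)s(R)m$, where $m$ is the largest entry. Write $\mathrm{Av}_n(\tau)$ for the set of permutations of $[n]$ avoiding $\tau$, and put
$$\mathcal A_k(n)=s^{-1}\big(\mathrm{Av}_n((k+1)k\cdots21)\big),\qquad a_k(n)=|\mathcal A_k(n)|.$$

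### Previous results

By Knuth [10], $a_1(n)$ is the $n$th Catalan number. The preimage $s^{-1}(\mathrm{Av}_n(\tau))$ was enumerated by Zeilberger [11] for $\tau=231$, and by Bouvel and Guibert [4] for $\tau=132$ and $312$. Defant [5, 6] completed the enumeration of $s^{-1}(\mathrm{Av}_n(B))$ for every $B\subseteq S_3$ except $B=\{321\}$.

The remaining preimage is the permutation class $\mathrm{Av}(34251,35241,45231)$. For it, Defant proved [5, Theorem 11.1]
$$8.4199\le \lim_{n\to\infty}a_2(n)^{1/n}\le 11.6569,$$
and asked for an exact enumeration, or at least better bounds [5, Section 12]. I know of no later improvement of these bounds, and of no determination of the growth rate of $a_k(n)$ for any $k\ge2$.

### New results

**Theorem A.** There is a constant $K>0$ such that
$$|s^{-1}(\mathrm{Av}_n(321))|\sim K\,(6+2\sqrt5)^n\,n^{-\alpha},\qquad 
\alpha=1+\frac{\pi}{\arctan\!\big(\tfrac12\sqrt{5+5\sqrt5}\,\big)}\approx3.8318 .$$
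The number $\alpha$ is irrational, and $\sum_n a_2(n)t^n$ is not D-finite.

Thus the growth rate is $6+2\sqrt5\approx10.4721$, and $a_2(n)$ satisfies no nontrivial linear recurrence with polynomial coefficients.

For general $k$, define
$$b_0=0,\qquad b_j=1+\sqrt{1+b_{j-1}^2},\qquad \mu_j=b_j^2. \tag{1}$$
Define positive numbers $d_j$ and an open convex cone $\Lambda_k$ by
$$d_j^2=b_j(b_j-1)^2\prod_{i=1}^{j-1}\Big(1-\frac1{b_i}\Big),\qquad 
\Lambda_k=\{y\in\mathbb R^k:0<d_1y_1<\dots<d_ky_k\}. \tag{2}$$
For $k\ge 2$, let $\lambda_k$ be the first Dirichlet eigenvalue of the spherical Laplacian on $\Lambda_k\cap\mathbb S^{k-1}$.

**Theorem B.** For every $k\ge2$ we have $a_k(n)\le\mu_k^n$ for all $n$, and there is a constant $K_k>0$ such that
$$a_k(n)\sim K_k\,\mu_k^n\,n^{-\alpha_k},\qquad \alpha_k=1+\sqrt{\lambda_k+(k/2-1)^2}.$$

The first growth rates are $\mu_1=4$, $\mu_2=6+2\sqrt5$, $\mu_3\approx19.246$ and $\mu_4\approx30.245$.

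The exact enumeration is as follows. For a polynomial $F(x_1,\dots,x_k)$ and $j\in[k]$, put
$$\Delta_jF=\frac{F-F|_{x_j\to x_{j+1}}}{x_j-x_{j+1}},$$
where $x_{k+1}$ is a constant specified below. Let $\operatorname{des}$ and $\operatorname{pk}$ count descents and peaks.

**Theorem C.** Let $k\ge1$.

1. Set $x_{k+1}=1$, $F_0=x_1$ and $F_{n+1}=\sum_{j=1}^k x_j^2\,\Delta_jF_n$. Then $a_k(n)=F_n(1,\dots,1)$.
2. Set $x_{k+1}=0$, $G_0=x_1$ and $G_{n+1}=\sum_{j=1}^k\big(1+(1+q)x_j+qr\,x_j^2\big)\Delta_jG_n$. Then for $n\ge1$,
$$\sum_{\sigma\in\mathcal A_k(n)}q^{\operatorname{des}\sigma}r^{\operatorname{pk}\sigma}=G_n(0,\dots,0).$$

For fixed $k$ these recurrences run in time polynomial in $n$. For $k=2$ and $n=1,\dots,7$, the first gives $1,2,6,24,117,652,3988$.

### Method and related work

We build a generating tree for $\mathcal A_k$ and show that, after an initial phase, its labels perform a walk in a $k$-dimensional orthant. The labels are adapted from the classical generating tree for permutations avoiding a monotone pattern; see Bousquet-Mélou [2]. We then apply the local limit theorem of Denisov and Wachtel [7, 8].

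Deducing non-D-finiteness from that theorem is the method of Bostan, Raschel and Salvy [1]. It was applied in [3] to a family defined by vincular patterns. Finitely based classical classes with non-D-finite generating functions were first constructed by Garrabrant and Pak [9]. Zinn-Justin [12] recently proved non-D-finiteness for a small explicit class, using $q$-difference equations.

## 2. A generating tree

For a word $\sigma$ of distinct integers, define a word $\hat s(\sigma)$ in integers and *boxes* $\square$ by
$$\hat s(\varnothing)=\square,\qquad \hat s(LmR)=\hat s(L)\,\hat s(R)\,m,$$
where $m$ is the largest entry. Deleting the boxes gives $s(\sigma)$. For example,
$$\hat s(3142)=\square\,\square\,\square\,1\,3\,\square\,\square\,2\,4 .$$

If $\sigma$ has length $n$, then $\hat s(\sigma)$ has $n+1$ boxes, and $\sigma$ has $n+1$ *sites* where a new entry can be inserted. We identify the $i$th site with the $i$th box.

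**Lemma 1.** Let $v$ be smaller than every entry of $\sigma$, and obtain $\sigma'$ by inserting $v$ in the $i$th site. Then $\hat s(\sigma')$ is obtained from $\hat s(\sigma)$ by replacing the $i$th box with $\square\,\square\,v$.

*Proof.* This is clear if $\sigma$ is empty. Otherwise write $\sigma=LmR$ with $m$ largest; $m$ is also the largest entry of $\sigma'$. The first $|L|+1$ sites and boxes are those of $L$, and the others are those of $R$. Apply induction to $L$ or to $R$. ∎

The *depth* of a box is the length of the longest decreasing subsequence of the integers to its left in $\hat s(\sigma)$. Depths increase weakly from left to right. The *label* of $\sigma\in\mathcal A_k(n)$ is $g=(g_1,\dots,g_k)$, where $g_j$ is the number of boxes of depth $j-1$.

Let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z^k$, and put $e_{k+1}=0$. A *move* of *type* $j$ is a pair $(j,m)$ with $j\in[k]$ and $m\in\mathbb Z_{\ge0}$. It takes $g$ to $g+\xi(j,m)$, where
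$$\xi(j,m)=(1-m)e_j+m\,e_{j+1}.$$
The move is *legal* at $g\in\mathbb Z_{\ge0}^k$ if $m<g_j$. Hence there are $|g|=g_1+\dots+g_k$ legal moves at $g$.

A *path* is a sequence of moves. It is legal from $g$ if, starting at $g$, each move is legal when it is made. Different moves are always distinguished, even if they have the same displacement.

**Proposition 2.** The set $\mathcal A_k(n)$ is in bijection with the legal paths of length $n$ from $e_1$. The label of a permutation is the endpoint of its path.

*Proof.* The empty permutation has label $e_1$. Every permutation $\sigma'$ of length $n+1$ arises uniquely from a permutation $\sigma$ of length $n$ by inserting a new minimum $v$ and standardizing. By Lemma 1, $s(\sigma)$ is a pattern of $s(\sigma')$. So $\sigma'\in\mathcal A_k(n+1)$ implies $\sigma\in\mathcal A_k(n)$.

Let $\sigma\in\mathcal A_k(n)$ have label $g$, and insert $v$ at a box of depth $j-1$. A decreasing subsequence of $s(\sigma')$ that contains $v$ must end in $v$, and the longest such subsequence has length $j$. Hence $\sigma'\in\mathcal A_k(n+1)$ if and only if $j\le k$.

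For $j\le k$, the chosen box is specified by the number $m\in\{0,\dots,g_j-1\}$ of boxes of depth $j-1$ to its right. By Lemma 1:

- boxes to its left keep their depths;
- it is replaced by two boxes of depth $j-1$;
- a box of depth $d$ to its right acquires depth $\max(d,j)$.

So exactly $m$ old boxes change depth, each from $j-1$ to $j$. The new label is $g+\xi(j,m)$. ∎

### Proof of Theorem C

**Part 1.** Write $x^g=x_1^{g_1}\cdots x_k^{g_k}$. With $x_{k+1}=1$ we have
$$\sum_{m=0}^{g_j-1}x^{g+\xi(j,m)}=x_j^2\,\Delta_j x^g.$$
By Proposition 2, $F_n$ is the sum of $x^g$ over the labels of all members of $\mathcal A_k(n)$.

**Part 2.** A *marked permutation* is an element $\sigma\in\mathcal A_k(n)$ together with a set of marked sites, all of depth less than $k$. For $n=0$ we require the only site to be marked.

Write a $0$ in each marked site of $\sigma$. The weight of the marked permutation is the product of the following factors:

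- $q$ for each nonzero entry immediately followed by a smaller entry;
- $r$ for each nonzero entry with two smaller neighbours;
- $x_j$ for each marked site of depth $j-1$.

Each marked permutation of length $n+1$ arises uniquely from one of length $n$ by replacing one $0$ with $v$, $0v$, $v0$ or $0v0$, where $v$ is a new least nonzero entry. To invert this operation, delete $v$ and mark the merged site. That site has depth less than $k$ by the proof of Proposition 2, and the depths of the other sites do not increase.

The replacement preserves the factors $q$ and $r$ of the old entries. Suppose the chosen site has depth $j-1$, and $m$ marked sites of that depth lie to its right. The four choices replace its factor $x_j$ by $1$, $x_j$, $qx_j$ and $qrx_j^2$ respectively. The $m$ sites to its right move to depth $j$. When $j=k$ this is allowed only if $m=0$, which is enforced by $x_{k+1}=0$.

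Summing over $j$ and $m$ shows that $G_n$ is the total weight of the marked permutations of length $n$. Setting every $x_j=0$ retains exactly those with no marks. ∎

## 3. A centred random walk in an orthant

From now on fix $k\ge2$, and write $\mu=\mu_k$. Put
$$\Omega=\{g\in\mathbb Z^k: g_j\ge2\text{ for all }j\},\qquad \omega=(2,\dots,2).$$

**Lemma 3.**

(a) A path that is legal from $g$ is legal from every $g'\ge g$ (coordinatewise).

(b) A path starting in $\Omega$ is legal if and only if it stays in $\Omega$.

(c) For every $g\in\Omega$ there is a legal path from $\omega$ to $g$, and a legal path of length $k$ from $g$ to $\omega$.

(d) There is a legal path of length $2k-1$ from $e_1$ to $\omega$.

(e) A legal path from $e_1$ that contains a move of type $k$ ends in $\Omega$.

*Proof.* The move $(j,m)$ replaces $g_j$ by $g_j+1-m$ and decreases no other coordinate. It is legal exactly when the new value of $g_j$ is at least $2$. This gives (a) and (b).

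For (c), the moves $(j,0)$ add $e_j$, so they lead from $\omega$ to any $g\in\Omega$. To return, apply $(j,g_j-1)$ for $j=1,\dots,k$ in turn, where $g_j$ denotes the current value. This sets coordinate $j$ to $2$ and leaves the earlier coordinates unchanged.

For (d), use $(1,0),(1,1),(2,0),(2,1),\dots,(k-1,0),(k-1,1),(k,0)$.

For (e), note that for $j\ge2$ coordinate $j$ remains $0$ until a move of type $j-1$ has been made. So a move of type $k$ is preceded by moves of all smaller types. After a move of type $j$, coordinate $j$ stays at least $2$. ∎

For $x_1>\dots>x_{k+1}>0$, let
$$S(x)=\sum_{j=1}^k\sum_{m\ge0}x_j^{1-m}x_{j+1}^m=\sum_{j=1}^k h(x_j,x_{j+1}),\qquad h(a,c)=\frac{a^2}{a-c}.$$
Define a point $z$ by
$$z_{k+1}=1,\qquad z_j=\frac{b_j}{b_j-1}\,z_{j+1}\quad(1\le j\le k).$$
Then $z_1>\dots>z_{k+1}=1$ and $z_j/(z_j-z_{j+1})=b_j$.

**Lemma 4.** The numbers $z^{\xi(j,m)}/\mu$ form a probability distribution on moves. The displacement $X=(X_1,\dots,X_k)$ of a random move has mean zero and moments of all orders. The partial sums $Y_j=X_1+\dots+X_j$ are uncorrelated, and
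$$\operatorname{Var}Y_j=\frac{2z_1}{\mu}\,d_j^2 .$$

*Proof.* With $b=a/(a-c)$, the partial derivatives of $h$ are $h_a=2b-b^2$ and $h_c=b^2$. By (1),
$$\partial_jS(z)=2b_j-b_j^2+b_{j-1}^2=0\quad(1\le j\le k),\qquad \partial_{k+1}S(z)=b_k^2. \tag{3}$$
The function $S$ is homogeneous of degree $1$, so Euler's identity gives $S(z)=b_k^2=\mu$. This proves the first claim.

The Laplace transform
$$\mathbb E\,e^{t\cdot X}=S(z_1e^{t_1},\dots,z_ke^{t_k},1)/\mu$$
is finite near $t=0$, so all moments exist. By (3), $\mathbb EX=0$ and $\mathbb E X_iX_l=z_iz_l\,\partial_i\partial_lS(z)/\mu$.

Direct differentiation gives
$$a^2h_{aa}=c^2h_{cc}=-ac\,h_{ac}=\frac{2a^2c^2}{(a-c)^3}.$$
At $(a,c)=(z_j,z_{j+1})$ this common value is $2z_jb_j(b_j-1)^2$, which equals $2z_1d_j^2$ by (2). Therefore, with $t_{k+1}=0$,
$$\mathbb E(t\cdot X)^2=\frac{2z_1}{\mu}\sum_{j=1}^k d_j^2\,(t_j-t_{j+1})^2 .$$
We have $t\cdot X=\sum_j(t_j-t_{j+1})Y_j$, and the $k$ differences $t_j-t_{j+1}$ can be chosen arbitrarily. The last claim follows. ∎

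**The bound $a_k(n)\le\mu^n$.** Dropping the legality condition gives $F_n(z_1,\dots,z_k)\le z_1\mu^n$. Every label has $g_1\ge1$, and $z_1,\dots,z_k>1$, so $F_n(z_1,\dots,z_k)\ge z_1a_k(n)$. This proves the first assertion of Theorem B.

## 4. Proof of Theorem B

We use the following result.

**Local limit theorem in cones** (Denisov–Wachtel [7, Theorems 1 and 6], [8]). *Let $\Lambda\subsetneq\mathbb R^k$ be an open convex cone, let $\lambda$ be the first Dirichlet eigenvalue of $\Lambda\cap\mathbb S^{k-1}$, and put*
$$p=\sqrt{\lambda+(k/2-1)^2}-(k/2-1).$$
*Let $(W_n)$ be a random walk from $0$ on a full-rank lattice $\mathcal L$. Assume that its increments have mean zero, identity covariance and moments of all orders. Assume also strong aperiodicity: every translate of their support by an element of $\mathcal L$ generates $\mathcal L$. Then for fixed $u,v\in\Lambda\cap\mathcal L$,*
$$n^{p+k/2}\;\mathbb P\big(u+W_n=v,\ u+W_i\in\Lambda\text{ for all }i\le n\big)\longrightarrow C\,V(u)V'(v).$$
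*Here $C>0$, and $V,V'$ are finite harmonic functions for the walks $W$ and $-W$ killed on leaving $\Lambda$.*

*Moreover, $V(u)>0$ if there is $\gamma>0$ such that the killed walk started at $u$ can reach points $w$ of arbitrarily large norm with $\operatorname{dist}(w,\partial\Lambda)\ge\gamma\|w\|$. The same holds for $V'$ and $-W$.*

The paper [7] imposes an additional extendability condition on the cone. That condition is automatic in dimension $2$, so Theorem A needs only [7]. It is removed for all convex cones in [8].

Let $N_n(g,g')$ be the number of legal paths of length $n$ from $g$ to $g'$, and put
$$f_n(g)=\sum_{g'}N_n(g,g'),\qquad Z_n=\mu^nn^{-\alpha_k}.$$
By Proposition 2, $a_k(n)=f_n(e_1)$. Note that $Z_{n+i}/Z_n\to\mu^i$ for each fixed integer $i$.

### Step 1. Fixed endpoints in $\Omega$

*For $g,g'\in\Omega$, the ratio $N_n(g,g')/Z_n$ has a finite positive limit.*

Under the distribution of Lemma 4, every path of length $n$ from $g$ to $g'$ has probability $z^{g'-g}\mu^{-n}$. By Lemma 3(b),
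$$N_n(g,g')=\mu^nz^{g-g'}\,\mathbb P(\text{the walk from }g\text{ stays in }\Omega\text{ for }n\text{ steps and ends at }g'). \tag{4}$$

Define an invertible linear map $M$ by
$$(Mu)_j=\frac{u_1+\dots+u_j}{d_j\sqrt{2z_1/\mu}} .$$
By Lemma 4, $MX$ has mean zero, identity covariance and all moments. The map $M$ sends the open positive orthant onto $\Lambda_k$. Hence a point $u\in\mathbb Z^k$ lies in $\Omega$ if and only if $M(u-(1,\dots,1))\in\Lambda_k$.

The support of $X$ contains $0=\xi(k,1)$ and every $e_j=\xi(j,0)$. So $MX$ is strongly aperiodic on $M\mathbb Z^k$.

By Lemma 3(c), any point of $\Omega$ can be reached from any other within $\Omega$. The same is then true for the reversed walk. In particular, both walks can reach every positive integer multiple of $\omega$, so both positivity conditions hold.

The local limit theorem therefore applies to (4), and $p+k/2=\alpha_k$. This proves the claim.

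The next two steps use an elementary fact:

> (∗) Let $(u_n)$ be a real sequence and $C$ a constant. Suppose that for every integer $R\ge1$ there is a convergent sequence $(u_n^{(R)})$ with $0\le u_n-u_n^{(R)}\le C/R$ for all large $n$. Then $(u_n)$ converges.

Indeed, $(u_n)$ is bounded, and $\limsup u_n-\liminf u_n\le C/R$ for every $R$.

### Step 2. Free endpoint

*For $g\in\Omega$, the ratio $f_n(g)/Z_n$ converges.*

Appending the return path of Lemma 3(c) gives
$$f_n(g)\le N_{n+k}(g,\omega)=O(Z_n). \tag{5}$$
There are $|g'|$ legal moves at $g'$, so $f_{n+1}(g)=\sum_{g'}|g'|\,N_n(g,g')$. Consequently
$$0\le f_n(g)-\sum_{g'\in\Omega,\ |g'|\le R}N_n(g,g')\le\frac{f_{n+1}(g)}{R}.$$
Divide by $Z_n$. The finite sum converges by Step 1. By (5), the right side is at most $C/R$, with $C$ independent of $n$ and $R$. Now apply (∗).

### Step 3. Starting at $e_1$

Fix $R\ge1$ and let $n\ge R$. Call a legal path of length $n$ from $e_1$ *early* if one of its first $R$ moves has type $k$, and *late* otherwise.

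By Lemma 3(e), an early path is in $\Omega$ at time $R$. There are only finitely many legal paths of length $R$ from $e_1$. So the number of early paths is a fixed finite sum of terms $f_{n-R}(g)$ with $g\in\Omega$. Divided by $Z_n$, it converges by Step 2.

Now take a late path and an index $i\in[R]$. Insert the move $(k,0)$ just before its $i$th move, and start the resulting path at $\omega$ instead of $e_1$. This path is legal:

- its first $i-1$ moves are legal by Lemma 3(a), and they end in $\Omega$ by Lemma 3(b);
- the move $(k,0)$ is legal at every point of $\Omega$, and it adds $e_k$;
- the remaining moves are legal by Lemma 3(a).

The inserted move is the first move of type $k$ in the new path. So the new path determines both $i$ and the original path, and
$$\#\{\text{late paths}\}\le \frac{f_{n+1}(\omega)}R\le \frac{C\,Z_n}{R},$$
with $C$ independent of $n$ and $R$, by (5).

By (∗), $a_k(n)/Z_n$ converges to a finite limit $K_k$. Finally, Lemma 3(d) gives $a_k(n)\ge N_{n-2k+1}(\omega,\omega)$ for $n\ge 2k-1$, so $K_k>0$ by Step 1. This proves Theorem B. ∎

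## 5. Proof of Theorem A

Take $k=2$. From (1) and (2),
$$b_1=2,\qquad b_2=1+\sqrt5,\qquad \mu_2=6+2\sqrt5,\qquad d_1^2=2,\qquad d_2^2=\tfrac52(1+\sqrt5).$$
The cone $\Lambda_2=\{0<y_1<(d_2/d_1)\,y_2\}$ is a wedge whose angle $\theta$ satisfies
$$\tan\theta=\frac{d_2}{d_1}=\frac12\sqrt{5+5\sqrt5}.$$
The first Dirichlet eigenvalue of an arc of length $\theta$ is $(\pi/\theta)^2$. Hence $\alpha_2=1+\pi/\theta$, and Theorem B gives the stated asymptotic formula.

Suppose that $\theta/\pi$ were rational. Then $4\cos^2\theta=(e^{i\theta}+e^{-i\theta})^2$ would be an algebraic integer. However,
$$4\cos^2\theta=\frac{4}{1+\tan^2\theta}=\frac{16}{9+5\sqrt5},$$
and the norm of this number from $\mathbb Q(\sqrt5)$ to $\mathbb Q$ is
$$\frac{256}{81-125}=-\frac{64}{11}\notin\mathbb Z.$$
So $\theta/\pi$ is irrational, and so is $\alpha_2$.

We finish with [1, Theorem 3], a consequence of work of André, the Chudnovskys and Katz on G-functions: *if an integer sequence satisfies $a_n\sim K\rho^nn^{\beta}$ with $K>0$ and $\beta$ irrational, then $\sum_n a_nt^n$ is not D-finite.* This applies to $a_2(n)$ with $\beta=-\alpha_2$. ∎

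## 6. Concluding remarks

**Long patterns.** By (1),
$$b_{j+1}-b_j=1+\frac1{b_j+\sqrt{1+b_j^2}}.$$
This gives first $b_j\ge j$, then $b_j=j+O(\log j)$, and then $b_{j+1}-b_j=1+\frac1{2j}+O(j^{-2}\log j)$. Summing, $b_k=k+\frac12\log k+O(1)$, so
$$\mu_k=k^2+k\log k+O(k).$$

**What remains open.** The proof gives no closed form for the constants $K_k$. For $k\ge3$, the exponent $\alpha_k$ is determined by the eigenvalue of an explicit spherical simplex, but I do not know whether it is irrational. Non-D-finiteness is therefore proved here only for $k=2$.
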